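\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill$\Box$\par\vspace{.2cm}}

\title{Absolutely continuous edge spectrum\\
for interacting Floquet systems and quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge of a non-interacting topological Floquet system has absolutely
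continuous spectrum. A many-body version of this fact is proved for
two-dimensional driven spin and fermion systems with a localized bulk. If the
bulk invariant is non-trivial and the two ends of the edge are prepared in
different states, then, apart from finitely many exceptional biases, the
many-body Floquet operator has purely absolutely continuous spectrum. There is
no smallness assumption on interactions, disorder or boundary terms. For the
bias between vacuum and infinite temperature, the bulk invariant is the number
by which the dynamics scales the trace of a II$_\infty$ factor. Consequently
every edge for which this number differs from $1$ is isomorphic to a
non-interacting shift. For interacting quantum walks, continuous spectrum is
also obtained without any bias.
\end{abstract}

\section{Introduction}

A periodic drive can transport particles along the boundary of a sample
although nothing moves in its interior \cite{RLBL}. For independent particles,
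Sadel and Schulz-Baldes \cite{SSB} and Graf and Tauber \cite{GT} proved that
the number of these anomalous edge channels is a bulk invariant, and this was
extended to strong disorder in \cite{ST}. A main reason for the interest in such
an equality is that it protects the edge from localization. Its spectral
expression is that a non-zero edge index forces absolutely continuous spectrum,
see \cite{ABJ} for unitary operators and \cite{BW,BY} for Hall insulators. These
are one-particle results. The usual argument needs that cutting the edge is a
trace class perturbation, and this is false for a many-body system.

\vspace{.2cm}

The invariants themselves do survive interactions. For a many-body localized
bulk, the winding number is replaced \cite{PFMPV,HR} by the rational index of
Gross, Nesme, Vogts and Werner \cite{GNVW}, which was extended to dynamics with
tails in \cite{RWW}. With a conserved charge it is refined to a rational function
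of the fugacity by Zhang and Levin \cite{ZL,ZL2}, see also \cite{NALBR}. The
index measures a flow of information \cite{DDP,RWW}, bounds the growth of
operator entanglement from below \cite{GPC} and affects the motion of operator
fronts \cite{GNP}. We know of no result on absolute continuity of the
many-body spectrum of such an edge.

\vspace{.2cm}

This paper provides such a result in the setting of a transport experiment, where
the left and right half of the sample have fugacities $z_-$ and $z_+$. The bulk
determines a rational function $\lambda(z)$. Theorem~\ref{theo-bias} shows that
the half-plane Floquet operator has {\em purely absolutely continuous spectrum}
whenever $z\lambda'(z)/\lambda(z)$ takes different values at $z_-$ and $z_+$. For
non-constant $\lambda$ this includes every sufficiently small non-zero bias.
Theorem~\ref{theo-shift} deals with an empty left half and needs no
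conservation law. It gives Lebesgue spectrum of infinite multiplicity, and
at infinite temperature it identifies the whole interacting dynamics with a free
shift. Both hold for every boundary condition in the class considered, so the
edge can be strongly interacting, disordered and non-integrable.

\vspace{.2cm}

The invariant is constructed by means of the following statement, which is not
tied to half-planes or to a particular dimension. Here $p_x$ is the vacuum
projection at the site $x$ and $B(x,r)$ is a ball. Furthermore $\Nn_z$ is the
factor generated by the state which is empty on a set $L$ and has fugacity $z$
on its complement $R$, and $\psi$ is its natural weight. Definitions are given
in Section~\ref{sec-bulk}.

\begin{theo}
\label{theo-abstract}
Let $\Gamma\subset\ZM^d$ be the disjoint union of two infinite sets $L$ and $R$.
Let $\beta$ be an automorphism of the quasi-local algebra $\Aa_\Gamma$ which
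commutes with the gauge group and leaves the vacuum state invariant. Suppose that
there are $C,c>0$ such that:
\begin{itemize}
\item[{\rm (i)}] $\dist\big(\beta^{\pm1}(p_x),\Aa_{B(x,r)}\big)\le Ce^{-cr}$ for all
$x\in\Gamma$ and $r\geq 0$;
\item[{\rm (ii)}] each $x\in L$ satisfies $\dist(x,R)\ge c|x|$ or
$\|\beta(p_x)-p_x\|\le Ce^{-c|x|}$.
\end{itemize}
Then, for every $z>0$, $\beta$ extends to an automorphism of $\Nn_z$ and
$$
\psi\circ\beta\;=\;\lambda(z)\,\psi
$$
on neutral positive elements, where $\lambda$ is a quotient of polynomials with
integer coefficients. If $\lambda(z)\not=1$, there is a projection $e\in\Nn_z$ with
$\sum_{n\in\ZM}\beta^n(e)=\one$.
\end{theo}

For $z=1$ the weight $\psi$ is a trace, so that $\lambda(1)$ describes the action
of $\beta$ on the dimensions of projections. The shift is the classical example
of a trace scaling automorphism, and the passage from scaling to a wandering
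projection is a standard device \cite{CT}. A different link between the index of
\cite{GNVW} and von Neumann algebras, through the Jones index, is given in
\cite{JL}. Outside of topological systems, absolutely continuous Liouvilleans are
known for small systems weakly coupled to ideal reservoirs at different
temperatures \cite{JP}.

\vspace{.2cm}

Interacting quantum walks, namely circuits of finite depth, are considered in
Section~\ref{sec-walks}. There it is shown that also the unbiased infinite
temperature dynamics has continuous spectrum, with an explicit lower bound on its
weight. Two questions are not settled here. We do not prove {\em absolute}
continuity at zero bias. Moreover, localization of the bulk is a hypothesis. It
holds in explicit strongly interacting models, but its stability under general
bulk perturbations is not addressed. The locality estimates used throughout are
recalled in Appendix~\ref{app}.

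\section{Interacting Floquet insulators and their invariant}
\label{sec-bulk}

Each site $x$ of $\Gamma\subset\ZM^d$ carries a copy of the $q\times q$ matrices,
$q\geq 2$, describing a spin or finitely many fermionic modes. The C$^*$-algebra of
the sites in $X\subset\Gamma$ is denoted by $\Aa_X$. Distances are taken in the
maximum norm and balls are intersected with $\Gamma$. On each site are given, in the
same manner, a rank one projection $p_x$ on the vacuum and a charge $n_x\ge0$ with
integer spectrum and $n_xp_x=0$. For fermions $n_x$ is the particle number. For spins
the choice $n_x=0$ is allowed, and it covers systems without a conservation law. For
finite $X$, set
$$
p_X\;=\;\prod_{x\in X}p_x\;,\qquad N_X\;=\;\sum_{x\in X}n_x\;,\qquad
Z(z)\;=\;\Tr(z^{n_x})\;.
$$
The total charge generates the gauge group. An element has charge $k$ if the gauge
transformation by $\theta$ multiplies it by $e^{\imath k\theta}$, and it is called
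neutral if $k=0$. For $z>0$ let $\omega_z$ be the product state with densities
$z^{n_x}/Z(z)$, and let $\omega_0$ be the vacuum state. Thus $\tau=\omega_1$ is the
trace. Given $\Gamma=L\cup R$, the product state which is equal to $\omega_{z_-}$ on
$L$ and to $\omega_{z_+}$ on $R$ is denoted by $\omega_{z_-,z_+}$. Constants $C,c>0$
may change from line to line.

\vspace{.2cm}

A {\em drive} is a $2\pi$-periodic, piecewise continuous family of neutral
self-adjoint terms $H_X(t)\in\Aa_X$, indexed by finite sets $X$, such that for some
$c>0$
\begin{equation}
\label{eq-drive}
H_X(t)\,p_X\;=\;0\;,\qquad
\sup_{t,x}\;\sum_{X\ni x}\|H_X(t)\|\,e^{c\,{\rm diam}(X)}\;<\;\infty\;.
\end{equation}
Its Heisenberg evolution over one period is called the Floquet automorphism. It
commutes with the gauge group and leaves each $\omega_z$, $z\geq 0$, invariant. No
covariance under translations is required.

\begin{defini}
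A drive $H$ on $\ZM^2$ is a Floquet insulator if its Floquet automorphism $\alpha$
satisfies $\alpha(p_x)=p_x$ and $\alpha(n_x)=n_x$ for all $x$. A boundary condition
for $H$ is any drive $\widehat H$ on $\Gamma=\ZM\times\NM$ such that, for some $w$,
one has $\widehat H_X=H_X$ for all $X\subset\{x_2>w\}$. Its Floquet automorphism is
denoted by $\beta$.
\end{defini}

The case $\alpha={\rm id}$ is the many-body analog of the periodized evolutions of
\cite{RLBL,SSB}. In a many-body localized system one rather has conserved dressed
operators $\gamma(p_x)$ and $\gamma(n_x)$, where $\gamma$ is generated by another
drive. Then $\gamma^{-1}\alpha\gamma$ comes from a Floquet insulator in the above
sense, with half-plane automorphism $\widehat\gamma^{-1}\beta\,\widehat\gamma$. Hence
all results below carry over once the states are composed with $\widehat\gamma^{-1}$.

\vspace{.2cm}

Next let us describe the objects in Theorem~\ref{theo-abstract}. In the GNS
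representation of $\omega_{0,z}$ the algebra $\Aa_\Gamma$ generates the factor
$$
\Nn_z\;=\;\Bb(\Hh_L)\otimes\Mm_z\;,
$$
where $\Hh_L$ is the vacuum Hilbert space over $L$, and $\Mm_z$ is generated by
$\Aa_R$ in the state $\omega_z$. For fermions, odd elements of $\Aa_R$ carry the
parity operator of $\Hh_L$ as their first tensor factor. As $R$ is infinite, $\Nn_z$
has no minimal projections. For $z=1$ it is the hyperfinite II$_\infty$ factor. The
faithful normal weight
$$
\psi\;=\;\Tr(z^{N_L}\,\cdot\,)\otimes\omega_z
$$
has gauge transformations as its modular group. Therefore
\begin{equation}
\label{eq-KMS}
\psi(vv^*)\;=\;z^k\,\psi(v^*v)\qquad\mbox{for }v\in\Nn_z\mbox{ of charge }k\;.
\end{equation}
In particular, $\psi$ is a trace on the von Neumann algebra of neutral elements.

\vspace{.2cm}

\noindent{\bf Proof of Theorem~\ref{theo-abstract}.}
Set $\Lambda_m=\{x\in\Gamma:|x|<m\}$ and introduce neutral projections in $\Nn_z$ by
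the strongly convergent products
$$
P_m\;=\;\prod_{x\in L\setminus\Lambda_m}p_x\;,\qquad
Q_m\;=\;\prod_{x\in L\setminus\Lambda_m}\beta(p_x)\;.
$$
Write $P=P_0$ and $Q=Q_0$. Then $P_m\uparrow\one$ and
$\psi(P_m)=Z(z)^{|L\cap\Lambda_m|}$, and $\omega_{0,z}=\psi(P\,\cdot\,P)$.

\vspace{.1cm}

{\it Step 1: comparison of the projections.} Let $B=B(x,r)$ and let $b\in\Aa_B$ be at
distance $\epsilon$ from $\one-\beta^{\pm1}(p_x)$. This projection annihilates the
vacuum, so that $\|b\,p_B\|=\omega_0(b^*b)^{1/2}\le\epsilon$. Hence (i) gives
$\|(\one-\beta^{\pm1}(p_x))p_B\|\le Ce^{-cr}$. Applying $\beta$ in the case of the
lower sign, one obtains
$$
\|(\one-\beta(p_x))\,p_B\|\;+\;\|(\one-p_x)\,\beta(p_B)\|\;\le\;Ce^{-cr}\;.
$$
Now let $x\in L\setminus\Lambda_{2m}$. In the first case of (ii), a ball around $x$
with radius proportional to $|x|$ lies in $L\setminus\Lambda_m$. It follows that
$$
\|(\one-\beta(p_x))P_m\|\;+\;\|(\one-p_x)Q_m\|\;\le\;Ce^{-c|x|}\;.
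$$
In the second case of (ii) this bound is immediate. Summation over $x$ yields
\begin{equation}
\label{eq-compare}
\|(\one-Q_{2m})P_m\|\;+\;\|(\one-P_{2m})Q_m\|\;\le\;Ce^{-cm}\;.
\end{equation}
For large $m$ this shows $Q_{2m}\not=0$. With matrix units $e_{ij}$ of
$\Aa_{L\cap\Lambda_{2m}}$, where the index $0$ stands for the vacuum, one has
$Q_{2m}=\sum_i\beta(e_{i0})Q\beta(e_{0i})$, and so $Q\not=0$. Moreover $Q\le Q_m$ and
\eqref{eq-compare} give $\|(\one-P_{2m})Q\|<1$. The polar decomposition of $P_{2m}Q$
then provides a neutral partial isometry from $Q$ to a subprojection of $P_{2m}$. Thus
$$
\lambda(z)\;=\;\psi(Q)
$$
is strictly positive and finite.

\vspace{.1cm}

{\it Step 2: extension and scaling.} Consider the normal state
$\varphi=\psi(Q\,\cdot\,Q)/\lambda(z)$. We claim that
\begin{equation}
\label{eq-state}
\varphi\circ\beta\;=\;\omega_{0,z}\qquad\mbox{on }\Aa_\Gamma\;.
\end{equation}
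Both states take the value $1$ on each $p_x$, $x\in L$. Hence it suffices to compare
them on $\Aa_X$ for finite $X\subset R$. Let $e_{ij}$ be the matrix units of an
eigenbasis of $N_X$, with eigenvalues $k_i$. As $Q$ commutes with $\beta(\Aa_R)$,
equation \eqref{eq-KMS} for $v=Q\beta(e_{ij})$ reads
$\varphi(\beta(e_{ii}))=z^{k_i-k_j}\varphi(\beta(e_{jj}))$. This holds for every
eigenbasis, and $\varphi\circ\beta$ is gauge invariant. Its density on $\Aa_X$ is
therefore proportional to $z^{N_X}$, which proves \eqref{eq-state}.

Consequently $\omega_{0,z}\circ\beta^{-1}$ is a normal state of the factor $\Nn_z$. Its
GNS representation is thus quasi-equivalent to that of $\omega_{0,z}$, which means that
$\beta$ extends to an automorphism of $\Nn_z$. By normality $\beta(P)=Q$, and
\eqref{eq-state} says that $\psi\circ\beta=\lambda(z)\psi$ on $P\Nn_zP$. Now let
$e_{ij}$ be the matrix units of $\Bb(\Hh_L)$ for an eigenbasis of $N_L$, with
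eigenvalues $k_i$ and $e_{00}=P$. For neutral $a\geq0$, normality and \eqref{eq-KMS}
with $v=a^{1/2}e_{i0}$ give
$$
\psi(a)\;=\;\sum_i\psi(a^{1/2}e_{ii}a^{1/2})\;=\;\sum_iz^{k_i}\,\psi(e_{0i}\,a\,e_{i0})\;.
$$
The weight $\psi\circ\beta$ also satisfies \eqref{eq-KMS} and hence the same identity.
As $e_{0i}ae_{i0}\in P\Nn_zP$, one concludes that $\psi(\beta(a))=\lambda(z)\psi(a)$.

\vspace{.1cm}

{\it Step 3: a local formula.} Since $Q=\beta(p_{L\cap\Lambda_{4m}})Q_{4m}$, two
applications of \eqref{eq-compare} show
\begin{equation}
\label{eq-local1}
\|Q-\beta(p_{L\cap\Lambda_{4m}})P_{2m}\|\;\le\;Ce^{-cm}\;.
\end{equation}
By (i) and an average over the gauge group, $\beta(p_{L\cap\Lambda_{4m}})$ is within
$Ce^{-cm}$ of a neutral element of $\Aa_{\Lambda_{5m}}$. Hence $Q$ is within $Ce^{-cm}$
of $bP_{5m}$ for a neutral $b\in\Aa_{\Lambda_{5m}}$. The map $a\mapsto aP_{5m}$ is an
isometric $*$-homomorphism on $\Aa_{\Lambda_{5m}}$, so $b$ is almost a projection. For
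large $m$, spectral calculus for $(b+b^*)/2$ gives a neutral projection
$f_m\in\Aa_{\Lambda_{5m}}$ with
\begin{equation}
\label{eq-local2}
\|Q-f_mP_{5m}\|\;\le\;Ce^{-cm}\;.
\end{equation}
Neither $f_m$ nor the constants depend on $z$. The two projections in
\eqref{eq-local2} are conjugate by a neutral unitary within $Ce^{-cm}$ of $\one$.
Thus, exactly and for all $z>0$,
\begin{equation}
\label{eq-rational}
\lambda(z)\;=\;\frac{\Tr\big(f_m\,z^{N_{\Lambda_{5m}}}\big)}{Z(z)^{|R\cap\Lambda_{5m}|}}\;.
\end{equation}
The coefficients of the numerator are the ranks of $f_m$ in the charge sectors.

\vspace{.1cm}

{\it Step 4: the wandering projection.} Passing to $\beta^{-1}$ if necessary, suppose
$\lambda=\lambda(z)<1$. Choose integers $k_m\geq 0$ with
$\sum_m\lambda^{k_m}\psi(P_m)<\infty$ and set
$$
F\;=\;\bigvee_{m\geq 0}\;\bigvee_{k\ge k_m}\beta^k(P_m)\;.
$$
A normal trace is subadditive on suprema of projections, and so $\psi(F)<\infty$.
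Clearly $\beta(F)\le F$. From $\psi(\beta^n(F))=\lambda^n\psi(F)$ and faithfulness it
follows that $\beta^n(F)\downarrow0$. From $\beta^{-k_m}(F)\ge P_m$ it follows that
$\beta^{-n}(F)\uparrow\one$. Therefore $e=F-\beta(F)$ has the desired property.
\qed

From now on, $\Gamma=\ZM\times\NM$ is divided into $L=\{x_1<0\}$ and $R=\{x_1\geq0\}$.

\begin{proposi}
\label{prop-bulk}
For a Floquet insulator with any boundary condition, $\beta$ satisfies the hypotheses
of Theorem~\ref{theo-abstract}. The function $\lambda$ does not depend on the boundary
condition.
\end{proposi}

\noindent{\bf Proof.} Hypothesis (i) follows from \eqref{eq-LR}. For $x\in L$, either
$|x|=|x_1|=\dist(x,R)$, or $|x|=x_2$ and then \eqref{eq-deep} applies. This shows (ii).
Two boundary conditions can be interpolated linearly. This gives a strongly continuous
path $s\mapsto\beta_s$ satisfying (i) and (ii) with uniform constants. By
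\eqref{eq-local1} with a fixed large $m$, the projections $Q$ for nearby values of $s$
are at distance less than $1$. Hence they have the same weight.
\qed

Thus $\lambda$ is an invariant of the bulk drive $H$. It does not change if $H$ is
modified in any strip along the edge or if the edge is moved upwards. The same proof
shows that it is constant along continuous paths of Floquet insulators on which
\eqref{eq-drive} holds uniformly. It should be seen as a construction, allowing for
tails, of the invariants of \cite{PFMPV,HR,ZL}.

\vspace{.2cm}

Let us compare with the winding number. Consider free fermions with a one-particle
Floquet operator equal to $\one$ in the bulk and to $\widehat U$ on the half-plane, and
let $\Pi$ be the projection on the sites in $L$. Then $\Pi-\widehat U^*\Pi\widehat U$ is
trace class with an integer trace $W$, and $Q$ projects on the states in which all modes
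in the range of $\widehat U^*\Pi\widehat U$ are empty. A unitary differing from $\one$
by a trace class operator conjugates $\widehat U^*\Pi\widehat U$ to $\Pi$ with $W$ basis
vectors removed, or $-W$ added. Its second quantization is a neutral unitary in
$\Aa_\Gamma$. Hence
\begin{equation}
\label{eq-free}
\lambda(z)\;=\;(1+z)^W\;.
\end{equation}
For covariant families, $W$ is equal to $\Ch_{\{0,1,2\}}$ up to the choice of
orientation, by Corollary~1 of \cite{SSB}.

\section{Spectral bulk-boundary correspondence}
\label{sec-BBC}

Suppose that $\beta$ extends to a von Neumann algebra $\Nn$. A {\em Floquet operator}
is a unitary $U$ with $U^*aU=\beta(a)$, $a\in\Nn$, in a normal representation of $\Nn$
on a separable Hilbert space. In the standard representation one always exists
\cite{BR}. The results below hold for every choice of $U$. The first one concerns an
empty left half.

\begin{theo}
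\label{theo-shift}
Consider a Floquet insulator with bulk invariant $\lambda$ and any boundary condition.
\begin{itemize}
\item[{\rm (i)}] If $\lambda(z)\not=1$, then every Floquet operator for $\Nn_z$ is a
bilateral shift of infinite multiplicity. Its spectrum is purely absolutely continuous
and fills the unit circle.
\item[{\rm (ii)}] Let $\lambda(1)=a/b\not=1$ with positive integers $a,b$. Then
$(\Nn_1,\beta)$ is isomorphic to the corresponding system for the chain with sites
$\CM^a\otimes\CM^b$ in which the first factors move one step to the right per period and
the second factors one step to the left.
\end{itemize}
In particular, two systems $(\Nn_1,\beta)$ with $\lambda(1)\not=1$ are isomorphic if and
only if their bulk invariants $\lambda(1)$ agree.
\end{theo}

\noindent{\bf Proof.} Let $e$ be as in Theorem~\ref{theo-abstract}. The range of
$\beta^n(e)$ is $U^{-n}{\rm Ran}(e)$. These subspaces are orthogonal and span the Hilbert
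space. They have infinite dimension because $\Nn_z$ has no minimal projections. This
proves (i). For (ii) we use Connes' theorem \cite{Con} that two automorphisms of the
hyperfinite II$_\infty$ factor are conjugate if they multiply the trace by the same number
different from $1$. For the chain, $Q$ arises from $P$ by releasing one factor $\CM^a$ and
constraining one factor $\CM^b$, so that the trace is multiplied by $a/b$. Conversely, the
trace of a factor is unique up to a constant, and therefore the scaling is a conjugacy
invariant.
\qed

The isomorphism in (ii) is not claimed to be local. Let us now turn to two positive
fugacities, which may be arbitrarily close. The weight $\psi$ is then no longer available
and the argument is based on the function
$$
I(z)\;=\;z\,\frac{\lambda'(z)}{\lambda(z)}\;.
$$
It is the charge carried to the right per period, as was found for strictly local edges in
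\cite{ZL}. The following operator version of this fact is needed.

\begin{proposi}
\label{prop-current}
There are uniformly bounded neutral self-adjoint $J_s\in\Aa_\Gamma$, $s\in\ZM$, with
$\dist(J_s,\Aa_{B((s,0),r)})\le Ce^{-cr}$ and such that, for every rectangle
$X=[s,s')\times[0,h)$,
\begin{equation}
\label{eq-continuity}
\big\|\beta(N_X)-N_X-(J_{s'}-J_s)\big\|\;\le\;C\,(s'-s)\,e^{-ch}\;.
\end{equation}
The expectation $j(z)=\omega_z(J_s)$ does not depend on $s$, and $j(0)-j(z)=I(z)$.
\end{proposi}

\noindent{\bf Proof.} Set $\delta_x=\beta(n_x)-n_x$. By \eqref{eq-LR} and \eqref{eq-deep},
$\delta_x$ is exponentially localized near $x$ and $\|\delta_x\|\le Ce^{-cx_2}$. Also
$\omega_z(\delta_x)=0$ for all $z\geq0$. Let $E_s$ be the $\tau$-preserving conditional
expectation onto $\Aa_{\{x_1<s\}}$ and define
$$
J_s\;=\;\sum_{x\in\Gamma}\big(\chi(x_1<s)\,\delta_x-E_s(\delta_x)\big)\;.
$$
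Using $\tau(\delta_x)=0$ for $x_1\geq s$, one sees that the summand is bounded by
$Ce^{-c(|x_1-s|+x_2)}$. It is exponentially localized near $x$, and so $J_s$ has the stated
localization. Moreover,
$$
J_{s+1}-J_s\;=\;\sum_{x_1=s}\delta_x\;-\;A\;,\qquad
A\;=\;\sum_{x\in\Gamma}(E_{s+1}-E_s)(\delta_x)\;,
$$
with absolutely convergent sums. Let us check that $A=0$. For local $b$ one has
$$
\partial_z\,\omega_z(b)\big|_{z=1}\;=\;\sum_{x}\tau\big((n_x-\tau(n_x))\,b\big)\;.
$$
This extends to exponentially localized $b$, which are rapidly convergent sums of local
elements. For local $a$, put $b=(E_{s+1}-E_s)(a)$, which is again local. Then
$$
\tau(Aa)\;=\;\sum_x\tau(\delta_x\,b)\;=\;
\partial_z\big(\omega_z(\beta^{-1}(b))-\omega_z(b)\big)\big|_{z=1}\;=\;0\;.
$$
Thus $A=0$. This implies \eqref{eq-continuity}, and also that $j(z)$ is independent of $s$.

\vspace{.1cm}

For the last claim, let $\omega=\omega_{0,z}$ and $N=N_{\Lambda_{5m}}$, and let us evaluate
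$\omega(\beta^{-1}(N)-N)$ in two ways as $m\to\infty$. Equation \eqref{eq-state}, the
unitary equivalence stated after \eqref{eq-local2} and $\|N\|\le Cm^2$ give
$$
\omega(\beta^{-1}(N))\;=\;\frac{\psi(QNQ)}{\psi(Q)}
\;=\;\frac{\Tr(f_m\,z^NN)}{\Tr(f_m\,z^N)}+o(1)
\;=\;I(z)+\omega(N)+o(1)\;,
$$
where the last step is the logarithmic derivative of \eqref{eq-rational}. On the other hand,
\eqref{eq-continuity} gives $\beta^{-1}(N)-N=\beta^{-1}(J_{1-5m})-\beta^{-1}(J_{5m})+o(1)$.
The two terms are localized deep inside $L$ and $R$, where $\omega$ agrees with the invariant
states $\omega_0$ and $\omega_z$. Hence the expectation converges to $j(0)-j(z)$.
\qed

\begin{theo}
\label{theo-bias}
Consider a Floquet insulator with any boundary condition and let $z_-,z_+>0$. Then $\beta$
has a Floquet operator in the GNS representation of $\omega_{z_-,z_+}$. If
$$
I(z_-)\;\not=\;I(z_+)\;,
$$
every such Floquet operator has purely absolutely continuous spectrum, and the spectral
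measures of a dense set of vectors have smooth densities. Furthermore, there is no normal
$\beta$-invariant state.
\end{theo}

By \eqref{eq-rational}, applied to $\beta$ and to $\beta^{-1}$, both $\lambda$ and
$1/\lambda$ are regular at $0$. Hence $I$ is a rational function with $I(0)=0$, and it is
constant only if $\lambda$ is. For non-constant $\lambda$ and given $z_-$, the condition
therefore excludes only finitely many $z_+$. For the invariant \eqref{eq-free} with
$W\not=0$, it excludes only $z_+=z_-$. In contrast, for a localized edge on which
$\beta(n_x)=n_x$ for all $x$, the state $\omega_{z_-,z_+}$ is invariant and its GNS vector is
an eigenvector of a Floquet operator.

\vspace{.2cm}

\noindent{\bf Proof of Theorem~\ref{theo-bias}.} Write $\omega=\omega_{z_-,z_+}$, and let
$\Omega$ be its GNS vector and $\Nn$ the generated factor.

\vspace{.1cm}

{\it Step 1: existence.} The state $\omega$ is the unique KMS state, at inverse temperature
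$1$, of the on-site dynamics $\sigma_t$ generated by $K=-\log(z_-)N_L-\log(z_+)N_R$. In
particular $\Omega$ is separating for $\Nn$, so the representation is standard. For local $a$
one has $\sum_{x\in\Gamma}[\delta_x,a]=0$, because $\beta$ commutes with the gauge group, and
$$
\sum_{x\in L}[\delta_x,a]\;=\;\lim_{s\to-\infty}[J_0-J_s,a]\;=\;[J_0,a]\;.
$$
As $\beta^{-1}(a)$ is exponentially localized, it lies in the domain of the generator of
$\sigma_t$. The generator of $\beta\sigma_t\beta^{-1}$ thus acts on $a$ as $\imath[K+V,a]$
with $V=\log(z_+/z_-)J_0$. The local elements form a core for this boundedly perturbed
generator. Hence $\beta\sigma_t\beta^{-1}$ is the perturbation of $\sigma_t$ by $V$, and
$\omega\circ\beta^{-1}$ is a KMS state for it. By Araki's perturbation theory
\cite[Section~5.4.1]{BR}, each KMS state of a boundedly perturbed dynamics is normal with
respect to a KMS state of the original one. So $\omega\circ\beta^{-1}$ is normal on $\Nn$. As
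before, $\beta$ extends to $\Nn$, and a Floquet operator $U$ exists.

\vspace{.1cm}

{\it Step 2: the transported charge is concentrated.} Let $n$ be large and
$h=\lceil(\log n)^2\rceil$. By \eqref{eq-LR} there are an integer $v$, independent of $n$, and
neutral self-adjoint $G_s\in\Aa_{B((s,0),vn)}$ such that
$$
G_s\;=\;\sum_{k=0}^{n-1}\beta^k(J_s)\;+\;\Oo(n^{-\infty})\;.
$$
Here $\Oo(n^{-\infty})$ denotes a term whose norm decays faster than any power. For
$X=[s,s')\times[0,h)$ with $s'-s\le 6vn$, iteration of \eqref{eq-continuity} gives
\begin{equation}
\label{eq-nsteps}
\beta^n(N_X)\;=\;N_X+G_{s'}-G_s+\Oo(n^{-\infty})\;.
\end{equation}
Fix $s=3vn$ and an even integer $p$. The state $\omega_{z_+}$ is a trace on neutral elements.
Hence $\|a\|_p=\omega_{z_+}(|a|^p)^{1/p}$ is a norm on them, and it is $\beta$-invariant. Write
$\overline a=a-\omega_{z_+}(a)$ and $Y=[s,2s)\times[0,h)$. The charge $N_Y$ is a sum of $sh$
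bounded independent variables, so that $\|\overline{N}_Y\|_p\le C_p\sqrt{nh}$. The operators
$G_s$ and $G_{2s}$ are neutral and have disjoint supports. They are therefore commuting
independent random variables. Jensen's inequality and \eqref{eq-nsteps} now give
\begin{equation}
\label{eq-concentration}
\|\overline G_s\|_p\;\le\;\|\overline G_{2s}-\overline G_s\|_p
\;\le\;\|\beta^n(\overline N_Y)\|_p+\|\overline N_Y\|_p+o(1)\;\le\;C_p\sqrt{nh}\;.
\end{equation}
No mixing property of the dynamics enters here. The mean of $G_s$ is $nj(z_+)+o(1)$. As $G_s$
is supported in $R$, it has the same distribution in $\omega$ as in $\omega_{z_+}$. The same
reasoning applies to $G_{-s}$ with $z_-$.

\vspace{.1cm}

{\it Step 3: decay of overlaps.} Let $X=[-s,s)\times[0,h)$ and $\Delta=j(z_+)-j(z_-)$, which is
non-zero by Proposition~\ref{prop-current}. The operators $N_X$, $G_s$ and $G_{-s}$ lie in the
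algebra generated by the neutral elements of $\Aa_L$ and of $\Aa_R$. On this algebra $\omega$ is
a trace, so the triangle inequality holds for its $p$-norm. Thus \eqref{eq-concentration} bounds
the $p$th moment of $N_X+G_s-G_{-s}-\omega(N_X)-n\Delta$ by $C_p(nh)^{p/2}$. All operators
involved have norm $\Oo(nh)$, and hence the error in \eqref{eq-nsteps} changes this moment only
by $o(1)$. In conclusion,
$$
\omega\big((N_X-\omega(N_X))^p\big)\;+\;
\omega\big((\beta^n(N_X)-\omega(N_X)-n\Delta)^p\big)\;\le\;C_p\,(nh)^{p/2}\;.
$$
Let $F_n$ be the spectral projection of $N_X-\omega(N_X)$ on $[-n|\Delta|/2,n|\Delta|/2]$. Since
$p$ is arbitrary, Markov's inequality shows
\begin{equation}
\label{eq-separate}
\omega(\one-F_n)\;+\;\omega(\beta^n(F_n))\;=\;\Oo(n^{-\infty})\;.
\end{equation}
For $\xi=b\,\Omega$ with $b$ in the commutant of $\Nn$, it follows that
\begin{align*}
|\langle\xi,U^n\xi\rangle|
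&\;\le\;\|\xi\|\,\big(\|(\one-F_n)\xi\|+\|\beta^n(F_n)\xi\|\big)\\
&\;\le\;\|b\|^2\big(\omega(\one-F_n)^{1/2}+\omega(\beta^n(F_n))^{1/2}\big)
\;=\;\Oo(n^{-\infty})\;.
\end{align*}
Hence the spectral measure of $\xi$ has a smooth density. These vectors are dense because
$\Omega$ is separating, and the absolutely continuous subspace is closed. Finally, the same
estimate shows that $F_n\to\one$ and $\beta^n(F_n)\to0$ strongly. This excludes normal invariant
states.
\qed

\section{Interacting quantum walks}
\label{sec-walks}

An interacting quantum walk is a finite sequence of layers, each consisting of unitary gates on
disjoint sets of uniformly bounded diameter. If the gates are neutral and fix the vacuum vector,
their logarithms form a piecewise constant drive, just as in the one-particle case
\cite[Section~4]{SSB}. In this section the sites are spins.

\vspace{.2cm}

The basic example is the four-step swap protocol of \cite{RLBL,PFMPV,HR}. It acts as the identity
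in the bulk and shifts a chain of sites along the edge, so that $\lambda=Z^{\pm1}$. It can be
followed by an arbitrarily strong and disordered interaction built from the commuting operators
$n_x$ and $p_x$. Scaling this interaction to zero shows that $\lambda$ is unchanged. One can then
dress the model by any drive and add any boundary terms. Two species of hard-core particles with
charges $1$ and $2$, swapped in opposite directions, give $\lambda(z)=(1+z)/(1+z^2)$. Here
$\lambda(1)=1$, but Theorem~\ref{theo-shift}(i) and Theorem~\ref{theo-bias} still apply.

\vspace{.2cm}

If a walk acts as the identity in the bulk, then $\beta$ is non-trivial only on a strip. After
regrouping sites, it is a quantum cellular automaton, namely an automorphism of a chain of
$q$-dimensional spins with $\beta^{\pm1}(\Aa_{\{x\}})\subset\Aa_{[x-r,x+r]}$ for some $r$. Divide
the chain into blocks of $r$ sites, with algebras $\Bb_i$, and let $\Bb_{\le i}$ be generated by
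the blocks up to the $i$th. By \cite{GNVW},
\begin{equation}
\label{eq-GNVW}
\beta(\Bb_{\le1})\;=\;\Bb_{\le0}\otimes\Cc\;,
\end{equation}
where $\Cc\subset\Bb_1\otimes\Bb_2$ is a full matrix algebra of size $q^r/\ind(\beta)$. The
rational number $\ind(\beta)$ does not depend on the blocks and is multiplicative. If $\beta$
preserves the vacuum, then $Q$ is a minimal projection in the type I factor generated by
\eqref{eq-GNVW}, and therefore $\lambda(1)=\ind(\beta)$.

\vspace{.2cm}

The last result needs neither a vacuum nor a bias. Consider $\beta$ as a unitary operator on
$L^2(\Aa,\tau)$ with norm $\|\cdot\|_2$. Its matrix elements are the correlation functions at
infinite temperature. Let $\Pi_c$ be the projection on its continuous subspace.

\begin{theo}
\label{theo-equilibrium}
Let $\beta$ be a quantum cellular automaton of range $r$. Let $u_1,\ldots,u_{D^2}$ with
$D=q^{kr}$ be an orthonormal basis of the operators on any interval of $kr$ sites. Then
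$$
\frac1{D^2}\sum_{i=1}^{D^2}\|\Pi_c\,u_i\|_2^2
\;\ge\;\frac{|\log\ind(\beta)|}{r\log q}\;-\;\frac{\log2}{2kr\log q}\;.
$$
In particular, $\beta$ has continuous spectrum if $\ind(\beta)\not=1$.
\end{theo}

\noindent{\bf Proof.} (The description of the index by mutual information is due to
\cite{DDP,GPC,RWW}.) The automaton $\beta^{\pm k}$ has range $kr$, index $\ind(\beta)^{\pm k}$
and the same continuous subspace. Hence one may assume that $k=1$, that $\ind(\beta)\geq1$ and
that the $u_i$ span $\Bb_1$.

Fix a finite interval $\Lambda$. Entangle it maximally with a reference copy, put all other sites
in the trace state, and evolve the chain for $n$ steps. This gives the state
$$
\rho_n(a^T\otimes b)\;=\;\tau(a\,\beta^n(b))\;,\qquad a\in\Aa_\Lambda\;,\;\;b\in\Aa\;.
$$
Let $S_n(\Xx)$ be the mutual information in $\rho_n$ between the reference and a tensor factor
$\Xx$ of the chain. It lies in $[0,2|\Lambda|\log q]$. All entropies are effectively
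finite-dimensional, as $\rho_n$ is a product with the trace outside of a finite interval. By
\eqref{eq-GNVW} and the dimension bound on conditional mutual information,
$$
S_{n+1}(\Bb_{\le1})\;=\;S_n(\Bb_{\le0}\otimes\Cc)
\;\le\;S_n(\Bb_{\le0})+2\log\big(D/\ind(\beta)\big)\;.
$$
The restriction of $\rho_n$ to the chain is $\tau$, in which $\Bb_{\le0}$ and $\Bb_1$ are
independent. Strong subadditivity thus gives $S_n(\Bb_{\le0})+S_n(\Bb_1)\le S_n(\Bb_{\le1})$.
Adding the two inequalities and summing over $n$,
\begin{equation}
\label{eq-info}
\frac1T\sum_{n=0}^{T-1}S_n(\Bb_1)\;\le\;2\log\big(D/\ind(\beta)\big)+\frac{2|\Lambda|\log q}{T}\;.
\end{equation}

Next let $E_\Lambda$ be the $\tau$-preserving conditional expectation onto $\Aa_\Lambda$. The map
$\Phi_n=E_\Lambda\circ\beta^n:\Bb_1\to\Aa_\Lambda$ is unital and completely positive, and so is
$a^T\mapsto\Phi_n(a)^T$. Applied to the reference, it turns $\rho_n$ into the state
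$a^T\otimes b\mapsto\tau(\Phi_n(a)\Phi_n(b))$ on two copies of $\Bb_1$. Both marginals of this
state are tracial. Its value on the maximally entangled projection
$D^{-2}\sum_i(u_i^*)^T\otimes u_i$ is
$$
g_n\;=\;\frac1{D^2}\sum_i\|E_\Lambda(\beta^n(u_i))\|_2^2\;.
$$
Its entropy is therefore at most $\log2+(1-g_n)\log D^2$, and monotonicity of mutual information
yields
\begin{equation}
\label{eq-Fano}
S_n(\Bb_1)\;\ge\;2\,g_n\log D-\log2\;.
\end{equation}

Finally let $\xi_i=(\one-\Pi_c)u_i$ and $\epsilon>0$. The orbit of $\xi_i$ under $\beta$ is
relatively compact. Hence $\Lambda$ can be chosen such that
$\|(\one-E_\Lambda)\beta^n(\xi_i)\|_2\le\epsilon\|\xi_i\|_2$ for all $n$ and $i$. Taking the scalar
product of $E_\Lambda(\beta^n(u_i))$ with $\beta^n(\xi_i)$ gives
$\|E_\Lambda(\beta^n(u_i))\|_2\ge\|\xi_i\|_2-\epsilon$, and so
$g_n\geq D^{-2}\sum_i\|\xi_i\|_2^2-2\epsilon$ for all $n$. Insert this in \eqref{eq-Fano} and
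\eqref{eq-info}, and let first $T\to\infty$ and then $\epsilon\to0$. The claim follows from
$\|\Pi_cu_i\|_2^2=1-\|\xi_i\|_2^2$.
\qed

\appendix

\section{Reminder on locality estimates}
\label{app}

The following consequences of the Lieb-Robinson bound can be found in \cite{NSY} for spins and in
\cite{NSY2} for even observables of fermions. They are only applied to neutral observables, which
are even. Under \eqref{eq-drive} the finite volume evolutions converge strongly, and their Floquet
automorphism $\beta$ satisfies
\begin{equation}
\label{eq-LR}
\dist\big(\beta^k(a),\Aa_{X_r}\big)\;\le\;C\,|X|\,\|a\|\,e^{c(v_0|k|-r)}\;,
\qquad a\in\Aa_X\;,\;\;k\in\ZM\;.
\end{equation}
Here $X_r$ is the $r$-neighborhood of the finite set $X$, and $C,c,v_0$ depend only on the bound in
\eqref{eq-drive}. An element $b$ is called exponentially localized near $x$ if
$\dist(b,\Aa_{B(x,r)})\le Ce^{-cr}$. By \eqref{eq-LR} this property is preserved by $\beta^{\pm1}$.
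Up to a factor $2$, the distance from $\Aa_Y$ is attained by the $\tau$-preserving conditional
expectation $E_Y$. This map preserves neutrality and self-adjointness, and sends $\Aa_X$ into
$\Aa_{X\cap Y}$.

\vspace{.2cm}

Duhamel's formula combined with the Lieb-Robinson bound shows that $\beta(a)$ depends continuously
on the drive. It also shows that the influence of a modified term on $\beta(a)$ decays exponentially
with its distance from $a$. A bulk drive and a boundary condition differ only by terms meeting
$\{x_2\le w\}$, and therefore
\begin{equation}
\label{eq-deep}
\|\beta(a)-\alpha(a)\|\;\le\;C\,\|a\|\,e^{-cx_2}\;,\qquad a\in\Aa_{\{x\}}\;.
\end{equation}
Each finite volume evolution commutes with the total charge and fixes the vacuum vector. This gives
the invariance of the states $\omega_z$.

\end{document}
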